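\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CG}{C_{\rm AWGN}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The Optimal Gaussian Equivalent of an\\ Additive Noise in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
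Shomorony and Avestimehr proved that the capacity region of a wireless network cannot shrink when its Gaussian noises are replaced by other noises with the same variances. We determine exactly how far the Gaussian variances can be lowered before this comparison fails. Given the noise distributions and bounds on the received powers, we show that the comparison holds in every network if and only if a single-letter estimation problem has a solution. For independent, identically distributed noises, this gives a formula for the smallest admissible Gaussian variance. That variance is finite for every noise, including noises with no moments, and it is strictly below the true variance unless the noise is Gaussian. In particular, non-Gaussian noise at the receivers enlarges the entire Gaussian capacity region by a factor greater than one. Sufficiency is proved by converting Gaussian codes. Necessity is proved by building a network in which any code that attains the Gaussian rates must contain a solution to the estimation problem.
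\end{abstract}

\section{Introduction}

Most of what is known about the capacity of wireless networks assumes Gaussian noise, although the noise in a real receiver may be impulsive or heavy-tailed. On a single link, the Gaussian assumption is conservative. With signal power $P$ and any noise $Z$ of variance $\sigma^2$, the rate $\frac12\log(1+P/\sigma^2)$ is achievable \cite{CT}. Lapidoth \cite{Lap} showed that Gaussian codebooks and nearest-neighbor decoding suffice for this, even when the noise is only ergodic, and Diggavi and Cover \cite{DC} studied vector channels. A receiver that knows the distribution of $Z$ can do better. Zhang \cite{Zhang} showed that placing an MMSE estimator before the nearest-neighbor decoder achieves $\frac12\log(1+P/s_1)$, where
\begin{equation}\label{eq:s1}
s_1=\frac{1}{J(S+Z)}-P,\qquad S\sim\N(0,P),
\end{equation}
and $J$ denotes Fisher information. Nonlinear estimators of this kind are also used against impulsive noise in multicarrier systems \cite{Ban}.

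For general networks, the capacity region is unknown and there are no formulas to compare. Shomorony and Avestimehr \cite{SA} overcame this by converting codes. They proved that, for every topology and every traffic demand, the Gaussian capacity region is contained in the capacity region under any independent noises with the same variances. Asnani, Shomorony, Avestimehr and Weissman \cite{ASAW} extended the method to noises correlated across nodes and to joint source-channel coding. To our knowledge, these are the strongest earlier results for arbitrary networks. Both use only the second moments of the noise. They do not say whether non-Gaussian noise is strictly better, and they do not apply when the variance is infinite. More generally, they leave open which Gaussian networks a given noise is guaranteed to outperform.

In this work we answer that question. We give a single-letter condition that is necessary and sufficient for a noise vector $Z$ to outperform $\N(0,K)$ in every network with given bounds on the received powers. Suppose, for instance, that $\kappa$ nodes have independent copies of a scalar noise $Z$ and receive power at most $P$. The smallest Gaussian variance that they can always match is then
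\begin{equation}\label{eq:sk}
s_\kappa(Z,P)=\min\Big\{\E[e^2]+(\kappa-1)\,\E\big[\E[e|S]^2\big]\;:\; e=\eta(S+Z)-S,\ \ \E[Se]=0\Big\},
\end{equation}
where $S\sim\N(0,P)$ is independent of $Z$ and the minimum is over functions $\eta$. The only exceptions are noises that give a single link infinite capacity, and these match every positive variance. For $\kappa=1$, (\ref{eq:sk}) reduces to (\ref{eq:s1}). The second term in (\ref{eq:sk}) has no counterpart on a single link. Receivers that hear the same signal have the same estimation bias, and the biases add coherently if their outputs are later combined. The theorem of \cite{SA} is the limit $P\to\infty$.

The proof of sufficiency follows the plan of \cite{SA}: run many copies of a Gaussian code, mix them with an orthogonal transform, and add an outer code. Parallel copies of a network are also the basic device of \cite{KEM}. We replace the Fourier transform by a random rotation, so that the signals themselves look Gaussian and each receiver can apply a nonlinear estimator. After the rotation is undone, the estimation errors look like Gaussian noise. This step is an instance of the conditioning argument used to analyze approximate message passing \cite{Bol,MP,RSF}. We stagger the copies in time so that only average powers matter.

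The proof of necessity has to control arbitrary codes. We build a network in which the nodes with noise $Z$ must help neutralize interference, in the sense of \cite{MDFT}. The interfering signals are forced to be almost Gaussian because they carry messages at capacity, an idea taken from \cite{PV,PW}. Causality means that the signal to be neutralized is a retransmission of the one that was overheard, and the code is free to re-encode it. The main step is a rigidity lemma, which shows that one extra Gaussian relay forces the re-encoding to be essentially a rotation. The estimators can then be extracted from the code.

Section \ref{sec:setup} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:proof} proves the characterization. Section \ref{sec:indep} derives (\ref{eq:sk}) and its consequences, and Section \ref{sec:inf} treats links of infinite capacity. Section \ref{sec:conc} concludes.

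\section{Problem Setup and Definitions}\label{sec:setup}

We use the model of \cite{SA} with general traffic demands. The gains are scaled so that the transmit power constraint is $1$. Logarithms are natural, and all functions are measurable. The letter $G$, with or without decorations, denotes a standard Gaussian vector of the appropriate dimension.

\begin{definition}
An \emph{additive noise wireless network} is a finite directed graph with a real gain $h_{u,v}$ on each edge. If each node $u$ sends $X_u[t]$ at time $t$, then node $v$ observes
\[
Y_v[t]=S_v[t]+N_v[t],\qquad S_v[t]=\sum_{u\to v}h_{u,v}X_u[t].
\]
A node with no incoming edge observes nothing. There are finitely many messages, each with one source and a nonempty set of other nodes as destinations. The noise is independent of the messages.
\end{definition}

\begin{definition}
In a \emph{coding scheme} of length $n$ and rates $(R_i)$, the messages are independent, and message $i$ is uniform on a set of size $\lceil e^{nR_i}\rceil$. The signal $X_v[t]$ is a function of the messages of $v$ and of $Y_v[1],\dots,Y_v[t-1]$. We require $\sum_{t=1}^nX_v[t]^2\le n$ for all values of these arguments. Destinations decode from their observations. The \emph{capacity region} is the closure of the set of rate tuples for which the probability of any decoding error can be made to vanish as $n\to\infty$.
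\end{definition}

We compare two noise distributions at a set of marked nodes, which may consist of all the nodes.

\begin{definition}
Let $\bP=(P_1,\dots,P_\kappa)$ have positive entries. A \emph{$\bP$-network} is a network with marked nodes $1,\dots,\kappa$ such that
\[
\frac1n\sum_{t=1}^n\Var(S_v[t])\le P_v,\qquad v=1,\dots,\kappa,
\]
for every coding scheme, whatever the noise distributions. We write $C(Z)$ for its capacity region when the vectors $(N_1[t],\dots,N_\kappa[t])$ are i.i.d.\ copies of $Z=(Z_1,\dots,Z_\kappa)$ and the unmarked nodes have independent white $\N(0,1)$ noises. We write $\CG(K)$ when $Z\sim\N(0,K)$. Throughout, $K$ is positive definite.
\end{definition}

\begin{example}\label{ex:power}
Every network is a $\bP$-network as soon as $P_v\ge(\sum_u|h_{u,v}|)^2$ for each marked $v$. If the in-neighbors of $v$ have no incoming edges, their signals are independent, and $P_v\ge\sum_uh_{u,v}^2$ is enough.
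\end{example}

\begin{definition}
The triple $(Z,K,\bP)$ satisfies the \emph{estimation condition} if the following holds. For every centered Gaussian vector $S\in\R^\kappa$, possibly degenerate, that is independent of $Z$ and has $\E[S_v^2]\le P_v$ for all $v$, there are functions $\eta_v:\R\to\R$ whose errors $e_v=\eta_v(S_v+Z_v)-S_v$ are square integrable and satisfy
\begin{equation}\label{eq:cond}
\E[S_ve_v]=0\quad\text{for all }v,\qquad\qquad \E[ee^T]\preceq K.
\end{equation}
\end{definition}

\section{Main Result}\label{sec:main}

\begin{theorem}[Exact Comparison with Gaussian Noise]\label{thm:main}
Suppose that $I(G;G+Z)<\infty$, where $G$ is independent of $Z$. Then
\begin{equation}\label{eq:incl}
\CG(K)\subseteq C(Z)
\end{equation}
holds for every $\bP$-network if and only if $(Z,K,\bP)$ satisfies the estimation condition.
\end{theorem}

Theorem \ref{thm:main} is the combination of the next two results, each of which says slightly more than is needed.

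\begin{theorem}\label{thm:suff}
For any $Z$, the estimation condition implies (\ref{eq:incl}) for every $\bP$-network. This remains true if the noise at the marked nodes is any stationary ergodic process whose samples are distributed as $Z$.
\end{theorem}

\begin{theorem}\label{thm:nec}
If $I(G;G+Z)<\infty$ and (\ref{eq:incl}) holds for every $\bP$-network with multiple-unicast traffic, then the estimation condition holds.
\end{theorem}

The choice $\eta_v(y)=y-\E Z_v$ in Theorem \ref{thm:suff} recovers the theorem of \cite{SA}. The best choice gives the following.

\begin{theorem}[Optimal Equivalent Variance]\label{thm:var}
Let $Z_1,\dots,Z_\kappa$ be independent and non-constant.
\begin{enumerate}[(a)]
\item Every $\bP$-network satisfies (\ref{eq:incl}) with $K=\diag\big(s_\kappa(Z_v,P_v)\big)_{v\le\kappa}$.
\item Suppose that the $Z_v$ have a common distribution, that $I(G;G+Z_1)<\infty$, and that all $P_v$ equal $P$. Then (\ref{eq:incl}) holds with $K=s\,\Id$ for every $\bP$-network if and only if $s\ge s_\kappa(Z_1,P)$.
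\item We have $0<s_1(Z_1,P)\le s_\kappa(Z_1,P)<\infty$, and $s_1$ is given by (\ref{eq:s1}). If $Z_1$ has finite variance $\sigma^2$, then $s_\kappa(Z_1,P)\le\sigma^2$, with equality if and only if $Z_1$ is Gaussian. In addition, $s_\kappa(Z_1,P)\to\sigma^2$ as $P\to\infty$.
\end{enumerate}
\end{theorem}

Two corollaries relate this to \cite{SA}. The first makes its inclusion strict in each individual network. The second shows that its use of second moments cannot be improved without a bound on the received powers.

\begin{corollary}\label{cor:strict}
Fix a network in which all receiving nodes are marked and have independent non-Gaussian noises with variances $\sigma_v^2\in(0,\infty)$. Then there is $\theta>0$ such that $(1+\theta)\,\CG(\diag(\sigma_v^2))\subseteq C(Z)$.
\end{corollary}

\begin{corollary}\label{cor:nopower}
Suppose that $I(G;G+Z)<\infty$. Then (\ref{eq:incl}) holds for every network with $\kappa$ marked nodes if and only if $Z$ has a finite covariance matrix and $\Cov(Z)\preceq K$.
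\end{corollary}

Finally, in the setting of \cite{SA}, where the noises at different nodes are independent, the characterization needs no hypothesis on their distributions.

\begin{theorem}[Arbitrary Independent Noises]\label{thm:inf}
Let $Z_1,\dots,Z_\kappa$ be independent and let $K$ be diagonal. Then (\ref{eq:incl}) holds for every $\bP$-network if and only if the estimation condition holds after deleting from $(Z,K,\bP)$ every coordinate $v$ with $I(G;G+Z_v)=\infty$. If no coordinate remains, the condition is vacuous.
\end{theorem}

\section{Proof of Main Result}\label{sec:proof}

Subsections \ref{ss:rot} and \ref{ss:stag} prove Theorem \ref{thm:suff}. The remaining three subsections prove Theorem \ref{thm:nec}. We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and we enlarge probability spaces when a coupling requires it.

\subsection{A random rotation makes the estimation errors Gaussian}\label{ss:rot}

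For random $b\times p$ matrices with $p$ fixed, write $A\approx B$ if $\|A-B\|/\sqrt b\to0$ in probability as $b\to\infty$. For a tuple of functions $\eta=(\eta_v)$, let $\eta(A)$ be the result of applying $\eta_v$ to each entry of column $v$.

\begin{lemma}\label{lem:rot}
Let $S\sim\N(0,Q)$ and $Z$ be independent vectors in $\R^p$. Suppose that the errors $e_v=\eta_v(S_v+Z_v)-S_v$ are square integrable with $\E[S_ve_v]=0$, and put $\Sigma=\E[ee^T]$. For each $b$, let $\bS$ and $\bZ$ be $b\times p$ matrices measurable with respect to a $\sigma$-field $\F$. Assume that $\bS^T\bS/b\to Q$ in probability, and that the rows of $\bZ$ are consecutive samples of a fixed stationary ergodic process with marginal $Z$. Let $O$ be a Haar orthogonal $b\times b$ matrix independent of $\F$.

Then there are functions $\eta^{(b)}$, and a matrix $\bN$ independent of $\F$ with i.i.d.\ $\N(0,\Sigma)$ rows, such that
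\[
O^T\eta^{(b)}(O\bS+\bZ)\approx\bS+\bN.
\]
\end{lemma}

\begin{proof}
A \emph{frame} is a $b\times p$ matrix with orthonormal columns. A standard Gaussian matrix $\Gamma$ is the product of a uniform frame and the independent matrix $(\Gamma^T\Gamma)^{1/2}$, and $\Gamma^T\Gamma/b\to\Id$. Hence any uniform frame $U$ can be coupled with a standard Gaussian matrix $\Gamma\approx\sqrt b\,U$ that has the same column span.

Write $\bS=U(\bS^T\bS)^{1/2}$ with an $\F$-measurable frame $U$. The frame $OU$ is uniform and independent of $\F$. Couple it with $\Gamma\approx\sqrt b\,OU$, also independent of $\F$. Then $\bS^\circ=\Gamma Q^{1/2}$ satisfies $\bS^\circ\approx O\bS$.

Choose bounded Lipschitz functions $\eta_v^{(b)}$ that converge to $\eta_v$ in mean square under the law of $S_v+Z_v$. If their Lipschitz constants grow slowly enough, then
\[
\eta^{(b)}(O\bS+\bZ)\approx\eta^{(b)}(\bS^\circ+\bZ)\approx\eta(\bS^\circ+\bZ)=:\bS^\circ+\bE .
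\]
The rows of $(\Gamma,\bZ)$ are samples of a stationary ergodic process, because those of $\Gamma$ are i.i.d.\ and independent of $\bZ$. Write $S=Q^{1/2}G$. Since $\E[G|S_v,Z_v]$ is a multiple of $S_v$, we have $\E[Ge_v]=0$. The ergodic theorem now gives $\bE^T\bE/b\to\Sigma$ and $\Gamma^T\bE/b\to0$. Therefore $\bE\approx\bE_\perp$, where $\bE_\perp$ is the projection of $\bE$ onto the orthogonal complement of the span of $OU$.

Given $\F$, $OU$ and $\Gamma$, the matrix $O^T$ acts as a uniformly random isometry from this complement onto the complement of the span of $U$. Thus $O^T\bE_\perp=U'(\bE_\perp^T\bE_\perp)^{1/2}$, where $U'$ is conditionally a uniform frame in the latter space. Couple $U'$ with a Gaussian matrix in that space, and add an independent Gaussian component in the $p$-dimensional span of $U$. This gives a standard Gaussian matrix $\Gamma'\approx\sqrt b\,U'$ that is independent of $\F$. With $\bN=\Gamma'\Sigma^{1/2}$, we obtain $O^T(\bS^\circ+\bE)\approx\bS+\bN$.
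\end{proof}

\subsection{Staggering and Outer Code}\label{ss:stag}

Let $K_0=K\oplus\Id$ be the covariance of the Gaussian noises at all nodes, and let $(R_i)$ be achievable with these noises. Fix $\ep>0$ and a scheme $\mathcal C$ with these rates, large length $k$, and error probability below $\ep$. The law of $k$ noise samples is continuous in total variation as a function of the covariance. So there is $\delta>0$ such that the error probability is still below $\ep$ with covariance $K_0+\delta\,\Id$. We call the network with this Gaussian noise \emph{ideal}. Let $S[t]$ be the vector of the signals $S_v[t]$ when $\mathcal C$ runs on the ideal network.

For now, the nodes share randomness. They run $M$ groups of $m$ copies of $\mathcal C$, with independent uniform messages, over $M+k-1$ blocks of $b=mk$ channel uses. Group $j$ performs step $t$ of $\mathcal C$ in block $j+t-1$. In a block, each active copy is assigned one of the $b$ slots, and unused slots carry zero. Put
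\[
Q_\ell=\frac1k\sum_t\Cov(S[t]),
\]
where the sum is over the steps performed in block $\ell$. No step appears twice, so $(Q_\ell)_{vv}\le P_v$ for each marked $v$. At the marked nodes, take the functions $\eta_v$ that the estimation condition provides for the corresponding submatrix of $Q_\ell$. At the other nodes, take the identity. The resulting error matrix satisfies $\Sigma_\ell\preceq K_0$.

In block $\ell$, the nodes draw a fresh Haar matrix $O$. Node $u$ collects the symbols of its copies in $x_u\in\R^b$ and sends $Ox_u$. Node $v$ receives $Os_v+z_v$, where $s_v=\sum_uh_{u,v}x_u$ and $z_v$ is its noise. Let $\mu_v$ be the deterministic mean that $s_v$ would have in the ideal network. Node $v$ computes
\[
\hat y_v=\mu_v+O^T\eta_v^{(b)}(Os_v+z_v-O\mu_v)+g_v
\]
and passes the entries of $\hat y_v$ to its copies as their observations. The matrix with columns $g_v$ is fresh shared randomness, with i.i.d.\ $\N(0,\Delta)$ rows for $\Delta=K_0+\delta\,\Id-\Sigma_\ell\succeq\delta\,\Id$. These operations are causal. They meet the power constraint because rotations preserve energy and each copy uses at most $k$ units of energy at each node.

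We claim that, as $m\to\infty$, this system can be coupled with independent runs of $\mathcal C$ on the ideal network so that the fraction of copies whose observations differ tends to zero in probability. Suppose that such a coupling has been built for the blocks before $\ell$. Let $\F$ be generated by the messages, the whole actual noise process, and all variables introduced in those blocks. Let $\bS$ have columns $s_v-\mu_v$. Its entries are bounded uniformly in $m$, and all but a vanishing fraction of its rows agree with the ideal runs. The law of large numbers gives $\bS^T\bS/b\to Q_\ell$.

Lemma \ref{lem:rot} supplies the functions $\eta^{(b)}$ and shows that row $i$ of the matrix with columns $\hat y_v-s_v$ equals $\bN_i+d_i+g_i$, where $d\approx0$ and $g_i$ is row $i$ of the added noise. The total variation distance between $\N(d_i,\Delta)$ and $\N(0,\Delta)$ is at most $\|d_i\|/\sqrt\delta$. Couple these distributions maximally, row by row, given $(\F,\bN,d)$. We obtain i.i.d.\ rows $g_i'\sim\N(0,\Delta)$, independent of $(\F,\bN)$. The conditional expected fraction of rows with $d_i+g_i\ne g_i'$ is at most $\|d\|/\sqrt{b\delta}$, which tends to zero in probability. The rows $\bN_i+g_i'$ are i.i.d.\ $\N(0,K_0+\delta\,\Id)$ and independent of $\F$. Using them as the ideal noises of block $\ell$ proves the claim by induction.

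Consequently, with probability tending to one, at most $2\ep Mm$ copies make an error. For a message with inner alphabet size $q$, the Gilbert--Varshamov bound gives an outer code of length $Mm$, minimum distance above $4\ep Mm$, and size at least $(q^{1-4\ep}/2)^{Mm}$. Add a shared uniform key to each outer symbol, modulo $q$, so that the inner messages are indeed independent and uniform. The outer code corrects all the errors, and message $i$ has rate at least
\[
\frac{M}{M+k-1}\Big((1-4\ep)R_i-\frac{\log2}{k}\Big).
\]
Some realization of the shared randomness has error probability no larger than the average, and fixing it gives a deterministic scheme. Taking $\ep$ small, $k$ large, and then $M$ large proves Theorem \ref{thm:suff}. \qed

\subsection{A network that tests the noise}\label{ss:net}

We now assume the hypotheses of Theorem \ref{thm:nec}. Fix a covariance matrix $Q=HH^T$, with $H$ square and $Q_{vv}\le P_v$. We must find functions satisfying (\ref{eq:cond}) for $S\sim\N(0,Q)$.

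Take $\tau,\ep\in(0,1)$ and put $\rho=\tau/(1+\tau)$. In the following network, signals are vectors in $\R^n$, and ``noise'' means the unit Gaussian noise of an unmarked node.
\begin{enumerate}[1.]
\item For $j=1,\dots,\kappa$, a source sends $X_j$. A \emph{repeater} receives $X_j/\ep$ plus noise and sends $\Phi_j$. A destination receives $\Phi_j/\ep$ plus noise and wants the message of that source, at rate $\frac12\log(1+\ep^{-2})$. Put $\bar X=\kappa^{-1/2}\sum_jX_j$ and $\bar\Phi=\kappa^{-1/2}\sum_j\Phi_j$.
\item Marked node $v$ receives $Y_v=\sum_jH_{vj}X_j+Z_v$. Its transmit signal multiplied by $(Q_{vv}+K_{vv}+1)^{1/2}$ is denoted by $F_v$.
\item An unmarked relay, node $0$, receives $Y_0=\sqrt\tau\,\bar X$ plus noise. Its transmit signal multiplied by $\sqrt\rho$ is denoted by $F_0$.
\item There are finitely many \emph{tests}, each given by a signal $\Xi$ and a level $D$. One test is
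\[
\Xi_0=\bar\Phi-F_0,\qquad D_0=1-\rho .
\]
The others are indexed by the first $\lceil1/\tau\rceil$ pairs $(w,x)$ in a fixed enumeration of $\mathbb Q^\kappa\times\mathbb Q^\kappa$:
\[
\Xi_{w,x}=\sum_{v=1}^\kappa w_vF_v+\sum_{j=1}^\kappa x_j\Phi_j,\qquad D_{w,x}=\|H^Tw+x\|^2+w^TKw .
\]
Each test has its own source, which sends $B$, and its own destination, which receives $\ep^{-2}B+\ep\,\Xi$ plus noise. The required rate is $\frac12\log\big(1+\ep^{-4}/(1+\ep^2D)\big)$.
\end{enumerate}
There are no other edges. By Example \ref{ex:power}, this is a $\bP$-network.

\begin{lemma}\label{lem:ach}
The required rates belong to $\CG(K)$.
\end{lemma}

\begin{proof}
Use independent i.i.d.\ $\N(0,1-\alpha)$ codebooks over many long blocks. Each repeater resends the codeword that it decoded in the previous block. Each marked node sets $F_v$ equal to its previous received block, and node $0$ sets $F_0$ equal to $\sqrt\tau/(1+\tau)$ times its previous received block. A node stays silent in a block that would violate its power constraint. Such violations, and decoding errors at the repeaters, have vanishing probability at rates slightly below the required ones. In their absence, each $\Xi$ coincides with an i.i.d.\ Gaussian sequence of variance at most $D$ that is independent of $B$. The test destinations treat it as noise. Let $\alpha\to0$ and let the number of blocks grow.
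\end{proof}

By hypothesis, the same rates belong to $C(Z)$, and we study schemes that approach them under noise $Z$. For now $\tau$ is fixed, and limits are taken along a sequence with $\ep\to0$ and $n\to\infty$. For random vectors in $\R^n$, put
\[
\langle A,A'\rangle=\tfrac1n\E[A^TA'],\qquad \|A\|_n^2=\langle A,A\rangle .
\]
Let $\gamma_n=\N(0,\Id_n)$. We call $A$ \emph{almost Gaussian} if $D(A+\ep G\,\|\,\gamma_n)=o(n)$, where $G$ is independent of $A$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:ag}
Let $A$ be almost Gaussian, and suppose that $\iota=I(A;V)/n$ is bounded.
\begin{enumerate}[(a)]
\item There is $A^\circ\sim\gamma_n$, independent of $V$, with $\|A-A^\circ\|_n^2\le2\iota+o(1)$. In particular, $\|A\|_n\to1$.
\item We have $\|\E[A|V]\|_n^2\le1-e^{-2\iota}+o(1)$.
\end{enumerate}
\end{lemma}

Let $W$ be the collection, over all tests, of $\ep\,\Xi$ plus the noise at the test destination. Let $\Omega$ be the collection of all signals and noises in items 1--3.

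\begin{lemma}\label{lem:tests}
The sequence of schemes can be chosen so that:
\begin{enumerate}[(a)]
\item $X_j$, $\Phi_j$, $\bar X$ and $\bar\Phi$ are almost Gaussian;
\item $I(W;\Omega)=o(n)$, and $\|\Xi-\E[\Xi|W]\|_n^2\le D+o(1)$ for every test;
\item $\|\E[\bar\Phi|Y_0]\|_n^2\ge\rho-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\ep$, Fano's inequality lets us choose $n\ge1/\ep$ and a scheme in which every destination obtains information at least $n(R-\ep^4)$ about its message, where $R$ is its required rate.

(a) By data processing, $h(A+\ep G)\ge\frac n2\log\big(2\pi e(1+\ep^2)\big)-n\ep^4$ for $A=X_j$ and for $A=\Phi_j$. Since $\|A\|_n\le1$, these vectors are almost Gaussian. The pairs $(X_j,\Phi_j)$ are independent. So data processing for relative entropy gives the same conclusion for $\bar X$ and $\bar\Phi$.

(b) The norms $\|\Xi\|_n$ are bounded uniformly in $\ep$. The Gaussian capacity bound therefore gives $I(W;\Omega)=O(\ep^2n)$. The signal at a test destination has entropy at most $\frac n2\log\big(2\pi e(\ep^{-4}+O(1))\big)$. Its entropy given $B$ is $h(\ep\,\Xi+G)$, since $B$ is independent of $\Xi$. Comparing the difference with the required rate, we get
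\[
I(\Xi;\ep\,\Xi+G)\le\frac n2\log(1+\ep^2D)+O(\ep^4n).
\]
By the I-MMSE identity \cite{GSV}, the left side equals $\frac n2\int_0^{\ep^2}\|\Xi-\E[\Xi\,|\sqrt s\,\Xi+G]\|_n^2\,ds$. The integrand is nonincreasing, so its value at $s=\ep^2$ is at most $D+O(\ep^2)$. Conditioning on all of $W$ can only lower the error.

(c) Put $\tilde F=F_0+\E[\Xi_0|W]$ and $y=\langle\bar\Phi,\tilde F\rangle$. We have $I(\bar\Phi;Y_0,W)\le\frac n2\log(1+\tau)+o(n)$. Since $\tilde F$ is a function of $(Y_0,W)$, Lemma \ref{lem:ag}(b) gives $y^2\le\rho\|\tilde F\|_n^2+o(1)$. Part (b) then yields
\[
1-\rho+o(1)\ge\|\bar\Phi-\tilde F\|_n^2\ge1-2y+y^2/\rho-o(1),
\]
which forces $y\to\rho$. Lemma \ref{lem:ag}(b) also gives $\|\E[\bar\Phi|W]\|_n\to0$, so $\langle\bar\Phi,F_0\rangle\to\rho$. Now $F_0$ is a function of $Y_0$ with $\|F_0\|_n^2\le\rho$, and the Cauchy--Schwarz inequality proves (c).
\end{proof}

\subsection{The repeaters must apply a rotation}\label{ss:rigid}

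Lemma \ref{lem:tests}(c) says that $\bar\Phi$ can be estimated from a noisy copy of $\bar X$ as accurately as $\bar X$ itself. We show that $\bar\Phi$ must then be close to a rotation of $\bar X$. The rotation is allowed to depend on a small amount of side information, since the code could, for example, select it with a few message bits. We need the following strengthening of the entropy power inequality.

\begin{theorem}[Courtade {\cite[Thm.~2]{Cou}}]\label{thm:cou}
Let $A$ and $N$ be independent vectors in $\R^n$ with finite second moments, where $N$ is Gaussian. If $A\to A+N\to V$ is a Markov chain, then
\[
e^{\frac2n(h(A+N)-I(A;V))}\ge e^{\frac2n(h(A)-I(A+N;V))}+e^{\frac2nh(N)} .
\]
\end{theorem}

\begin{lemma}\label{lem:rigid}
Let $X$ and $\Phi$ be almost Gaussian, and let $Y=\sqrt\tau X+G$ with $G$ independent of $(X,\Phi)$. Suppose that $\|\E[\Phi|Y]\|_n^2\ge\rho-o(1)$. Put
\[
L=\big(\sqrt\tau X+G_1/\sqrt2,\ \sqrt\tau X+G'\big),
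\]
where $G_1$ and $G'$ are independent of each other and of $(X,\Phi)$. Then $I(X;L)\le2\tau n$ eventually, and there is an orthogonal matrix $O$, a function of $L$, with
\[
\|\Phi-OX\|_n\le12\sqrt\tau+o(1).
\]
\end{lemma}

\begin{proof}
The information bound follows from $I(X;L)\le\frac n2\log(1+3\tau\|X\|_n^2)$. Put $f(y)=\E[\Phi|Y=y]$. By the hypothesis and Lemma \ref{lem:ag}(b),
\[
\langle\Phi,f(Y)\rangle=\|f(Y)\|_n^2\to\rho .
\]
For fixed $X$, expand $f(\sqrt\tau X+G)$ in Hermite polynomials of $G$:
\[
f(Y)=f_0(X)+M(X)G+f_2(X,G),
\]
where $f_2$ collects the terms of degree at least two. Let $\lambda_0,\lambda_1,\lambda_2$ be the squared norms $\|\cdot\|_n^2$ of the three summands. Their sum tends to $\rho$.

\emph{Step 1: the constant term is close to $\rho\Phi$.} Draw $\tilde\Phi$ from the conditional law of $\Phi$ given $Y$, independently of everything else given $Y$. Then $\tilde\Phi$ is almost Gaussian, $f_0(X)=\E[\tilde\Phi|X]$, and $I(Y;\tilde\Phi)\le\frac n2\log(1+\tau)+o(n)$.

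Realize $Y$ as $\sqrt\tau\,U+N$, where $U=X+\ep G_0$ and $N\sim\N(0,(1-\tau\ep^2)\Id)$ is independent of $U$. Since $X$ is almost Gaussian, $h(U)=\frac n2\log(2\pi e)+o(n)$. Theorem \ref{thm:cou} with $A=\sqrt\tau\,U$ gives
\[
(1+\tau)\,e^{-2I(U;\tilde\Phi)/n}\ge\frac{\tau}{1+\tau}+1-o(1).
\]
Because $I(X;\tilde\Phi)\le I(U;\tilde\Phi)$, it follows that $e^{-2I(X;\tilde\Phi)/n}\ge1-\rho^2-o(1)$. Lemma \ref{lem:ag}(b) now gives $\lambda_0\le\rho^2+o(1)$. On the other hand, $\langle\Phi,f_0(X)\rangle=\langle\Phi,f(Y)\rangle\to\rho$. Expanding the square, we find
\begin{equation}\label{eq:f0}
\|f_0(X)-\rho\Phi\|_n\to0,\qquad\lambda_0\to\rho^2 .
\end{equation}

\emph{Step 2: the higher terms vanish.} Realize $G$ as $(G_1+G_2)/\sqrt2$, and put $Y^+=\sqrt\tau X+G_1/\sqrt2$. The vector $f^+=\E[f(Y)|X,G_1]$ is a function of $Y^+$, and $\langle\Phi,f^+\rangle\to\rho$. Lemma \ref{lem:ag}(b) gives $\|\E[\Phi|Y^+]\|_n^2\le2\tau/(1+2\tau)+o(1)$. By the Cauchy--Schwarz inequality,
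\[
\|f^+\|_n^2\ge\rho^2\Big(1+\frac1{2\tau}\Big)-o(1)=\rho^2+\frac{\rho-\rho^2}{2}-o(1).
\]
Averaging over $G_2$ multiplies the squared norm of the Hermite terms of degree $d$ by $2^{-d}$. Hence
\[
\|f^+\|_n^2\le\lambda_0+\frac{\lambda_1}2+\frac{\lambda_2}4=\rho^2+\frac{\rho-\rho^2}2-\frac{\lambda_2}4+o(1).
\]
Thus $\lambda_2\to0$.

\emph{Step 3: $\Phi$ is affine in $X$, given $L$.} The matrix $M^+=\sqrt2\,\E[f(Y)G_2^T|X,G_1]$ is a function of $Y^+$. It differs from $M(X)$ by $\sqrt2\,\E[f_2G_2^T|X,G_1]$. Bessel's inequality gives $\E\|M^+-M(X)\|^2\le2n\lambda_2=o(n)$.

Put $Y'=\sqrt\tau X+G'$, so that $L=(Y^+,Y')$. Apply the Hermite expansion to $f(Y')$. Using (\ref{eq:f0}), Step 2, and the independence of $G'$ from $(X,G_1)$, we get
\[
\big\|f(Y')-\rho\Phi-M^+(Y'-\sqrt\tau X)\big\|_n\to0 .
\]
Therefore $\|\Phi-AX-c\|_n\to0$, where the matrix $A=\sqrt\tau M^+/\rho$ and the vector $c=(f(Y')-M^+Y')/\rho$ are functions of $L$.

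\emph{Step 4: the affine map can be replaced by a rotation.} Take a measurable singular value decomposition $A=O_1\diag(\sigma_i)O_2^T$. Put $a_i=1/\max(1,\sigma_i)$ and $b_i=a_i\sigma_i$, so that $\max(a_i,b_i)=1$. Lemma \ref{lem:ag}(a) gives standard Gaussian vectors $X^\circ$ and $\Phi^\circ$, each independent of $L$, within distance $2\sqrt\tau+o(1)$ of $X$ and $\Phi$. Put $\xi=O_2^TX^\circ$ and $\phi=O_1^T\Phi^\circ$. Apply the contraction $\diag(a_i)O_1^T$ to $\Phi-AX-c$, and substitute the Gaussian vectors. For a function $c'$ of $L$, we obtain
\[
\|\diag(a_i)\phi-\diag(b_i)\xi-c'\|_n\le4\sqrt\tau+o(1).
\]
Given $L$, the variables $\phi_i$ and $\xi_i$ are standard normal with some correlation $r_i$. The conditional second moment of coordinate $i$ above is at least
\[
a_i^2+b_i^2-2a_ib_ir_i\ge\frac{1-r_i}2=\frac14\,\E\big[(\phi_i-\xi_i)^2\,\big|\,L\big].
\]
The inequality holds because the left side is at least $1-r_i^2$ when $r_i\ge0$, and at least $1$ when $r_i<0$. Hence $\|\phi-\xi\|_n\le8\sqrt\tau+o(1)$, and $O=O_1O_2^T$ has the required property.
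\end{proof}

Apply Lemma \ref{lem:rigid} to $(\bar X,\bar\Phi)$, with the noises in $L$ independent of the whole network. The same rotation then works for every repeater. To see this, put $\Delta_j=\Phi_j-OX_j$, so that $\|\sum_j\Delta_j\|_n\le12\sqrt{\kappa\tau}+o(1)$. Condition this sum on $(X_j,\Phi_j,L)$. For $l\ne j$, independence of the pairs gives
\[
I(X_l,\Phi_l;X_j,\Phi_j,L)\le I(\bar X;L)\le2\tau n .
\]
By Lemma \ref{lem:ag}(b), the conditional means of $X_l$ and $\Phi_l$ have norm at most $2\sqrt\tau+o(1)$. Consequently,
\begin{equation}\label{eq:each}
\|\Phi_j-OX_j\|_n\le16\kappa\sqrt\tau+o(1),\qquad j=1,\dots,\kappa .
\end{equation}

\subsection{From coding schemes to scalar estimators}\label{ss:single}

Put $V=(W,L)$ and $\hat F_v=O^T(F_v-\E[F_v|W])$. Then $\hat F_v$ is a function of $(Y_v,V)$, and $\|\hat F_v\|_n$ is bounded by a constant $c$ depending only on $Q$ and $K$. For each test $\Xi=\Xi_{w,x}$,
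\[
\sum_vw_v\hat F_v+\sum_jx_jX_j=O^T\big(\Xi-\E[\Xi|W]\big)+O^T\sum_jx_j\big(\E[\Phi_j|W]-\Delta_j\big).
\]
Lemma \ref{lem:tests}(b) bounds the first term. The second is controlled by (\ref{eq:each}) and $\|\E[\Phi_j|W]\|_n\to0$.

We now let $\tau\to0$, choosing for each $\tau$ a sufficiently late term of its sequence. Write $X=(X_1,\dots,X_\kappa)$, and let $\bZ$ denote the noise block at the marked nodes. Along the resulting sequence, $\ep\to0$, the $X_j$ are independent and almost Gaussian, $I(V;X,\bZ)=o(n)$, and
\begin{equation}\label{eq:multi}
\limsup\Big\|\sum_vw_v\hat F_v+\sum_jx_jX_j\Big\|_n^2\le D_{w,x}\qquad\text{for all rational }(w,x).
\end{equation}

Sample $(\hat F,X,\bZ)$ at a uniformly random time. These samples are tight, so along a subsequence they converge in distribution to a triple $(F^*,X^*,Z)$. By Lemma \ref{lem:ag}(a), $X^*\sim\N(0,\Id_\kappa)$, and $X^*$ is independent of $Z$. Put $S=HX^*$ and $Y_v^*=S_v+Z_v$.

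We will show that, in the limit, node $v$ gains nothing from the rest of its block. The following lemma, proved in the Appendix, is the only place where the hypothesis on $Z$ is used.

\begin{lemma}\label{lem:beta}
If $I(G;G+Z)<\infty$, then $\beta(\delta):=I(G;\delta G+Z)\to0$ as $\delta\to0$.
\end{lemma}

\begin{lemma}\label{lem:single}
For each $v$, $\E[F_v^*|X^*,Z]$ is a function of $Y_v^*$.
\end{lemma}

\begin{proof}
Let $\delta=\sqrt\ep$, and take fresh independent Gaussian arrays $G$ and $G'$. Put
\[
T=(X+\ep G,\ \bZ+\delta G'),\qquad \Theta=\ep(HG)_v+\delta G_v',\qquad Y'=Y_v+\Theta .
\]
Each $Y'[t]$ is a fixed linear function of $T[t]$. Let $\nu_\delta$ be the law of $(X^*,Z+\delta G'')$, with $G''$ independent of $(X^*,Z)$. Since the $X_j$ are independent and almost Gaussian, $D(T\|\nu_\delta^{\otimes n})=o(n)$. Moreover,
\begin{align*}
I(T;Y_v,V\,|\,Y')&\le I(T;\Theta)+I(V;X,\bZ)\\
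&\le I(X,G,\bZ+\delta G';\Theta)+o(n)\\
&\le\frac n2\log\Big(1+\frac{\ep^2Q_{vv}}{\delta^2}\Big)+n\beta(\delta)+o(n)=o(n).
\end{align*}
By the chain rule, the conditional law of $T$ given $(Y',Y_v,V)$ is therefore at expected divergence $o(n)$ from the product $\bigotimes_t\nu_\delta(\cdot\,|\,Y'[t])$.

Let $\Psi:\R^{2\kappa}\to\R$ be bounded and continuous, and let $\psi_\delta(y)$ be its mean under $\nu_\delta(\cdot|y)$. We apply both functions separately at each time. Relative entropy with respect to a product measure is superadditive, so Pinsker's inequality gives
\[
\big\|\E[\Psi(T)|Y',Y_v,V]-\psi_\delta(Y')\big\|_n\to0,\qquad
\|\psi_\delta(Y')\|_n^2-\E_{\nu_\delta}[\psi_\delta^2]\to0 .
\]
Next, $\Psi(X^*,Z+\delta G'')\to\Psi(X^*,Z)$ in $L^2$, and $Y_v^*+\delta G_v''$ is a degraded version of $Y_v^*$. Hence
\[
\limsup\E_{\nu_\delta}[\psi_\delta^2]\le\big\|\E[\Psi(X^*,Z)|Y_v^*]\big\|_2^2 .
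\]
Since $\hat F_v$ is a function of $(Y_v,V)$, these estimates bound $\langle\Psi(T),\hat F_v\rangle$. Bounded second moments allow us to pass to the limit, and we obtain
\[
\big|\E[\Psi(X^*,Z)F_v^*]\big|\le c\,\big\|\E[\Psi(X^*,Z)|Y_v^*]\big\|_2 .
\]
By density, this holds for every square integrable $\Psi$. For $\Psi=\E[F_v^*|X^*,Z]-\E[F_v^*|Y_v^*]$, the right side is zero and the left side is $\E[\Psi^2]$.
\end{proof}

Define $\eta_v$ by $\eta_v(Y_v^*)=\E[F_v^*|X^*,Z]$, and put $e_v=\eta_v(Y_v^*)-S_v$. Applying Fatou's lemma and then Jensen's inequality to (\ref{eq:multi}) gives
\[
\E\big[(w^T(S+e)+x^TX^*)^2\big]\le\|H^Tw+x\|^2+w^TKw .
\]
This holds for rational $(w,x)$, and by continuity for all $(w,x)$. With $x=u-H^Tw$, it becomes
\[
w^T\E[ee^T]w+2w^T\E[eX^{*T}]u\le w^TKw\qquad\text{for all }w,u\in\R^\kappa .
\]
Since $u$ is arbitrary, $\E[eX^{*T}]=0$, and then $\E[ee^T]\preceq K$. This is (\ref{eq:cond}), and Theorem \ref{thm:nec} is proved. \qed

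\section{The Equivalent Variance of Independent Noises}\label{sec:indep}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We begin with (c). Here $Z$ is scalar, $S\sim\N(0,P)$, and $Y=S+Z$. The constraint in (\ref{eq:sk}) reads $\E[S\eta(Y)]=P$. A multiple of $\tanh$ satisfies it, because $\E[S\tanh Y]=P\,\E[\tanh'Y]>0$. So $s_\kappa<\infty$. The objective is a squared Hilbert norm of $e$, minimized over a closed affine set, so there is a unique minimizer. Clearly $s_1\le s_\kappa$.

For $\kappa=1$, the objective is $\E[\eta(Y)^2]-P$. By the Cauchy--Schwarz inequality, the minimizer is a multiple of $\E[S|Y]=-Pf_Y'(Y)/f_Y(Y)$, where $f_Y$ is the density of $Y$. This gives (\ref{eq:s1}). If $s_1=0$, then for almost every value $z$ of $Z$ we have $\eta(y)=y-z$ for Lebesgue-almost every $y$. This would make $Z$ constant.

Now let $Z$ have variance $\sigma^2$ and, without loss of generality, mean zero. The choice $\eta(y)=y$ gives $s_\kappa\le\sigma^2$. If equality holds, the first variation at this choice vanishes. Thus $\E[Z\zeta(Y)]=0$ for every square integrable $\zeta(Y)$ with $\E[S\zeta(Y)]=0$, and so $\E[Z|Y]=\lambda\E[S|Y]$ for some $\lambda$. Multiplying by $e^{i\omega Y}$ and taking expectations shows that the characteristic function $\varphi$ of $Z$ satisfies $\varphi'(\omega)=-\lambda P\omega\varphi(\omega)$. Hence $Z$ is Gaussian. Conversely, (\ref{eq:s1}) gives $s_1=\sigma^2$ for Gaussian $Z$.

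For the limit in (c), we use the following fact. If $Z$ is a random vector, $w$ is fixed, and $\zeta_P$ are any functions, then
\begin{equation}\label{eq:limit}
\liminf_{P\to\infty}\E\big[(w^TZ+\zeta_P(Z+\sqrt PG))^2\big]\ge\Var(w^TZ),
\end{equation}
where the variance may be infinite. Indeed, the law of $(Z,Z+\sqrt PG)$ approaches the product of its marginals in total variation. Along a sequence on which the expectation is bounded, the pairs $(w^TZ,\zeta_P)$ are tight, and every weak limit has independent components. Fatou's lemma proves (\ref{eq:limit}). Since $e=Z+(\eta(Y)-Y)$, we get $\liminf s_1\ge\sigma^2$.

(a) Let $S$ be a Gaussian vector as in the estimation condition. Let $S_v'\sim\N(0,P_v-\E S_v^2)$ be independent of everything else. Take the minimizer $\eta^*_v$ for $s_\kappa(Z_v,P_v)$, and put $\eta_v(y)=\E[\eta_v^*(y+S_v')]$. Then $e_v=\E[e_v^*|S_v,Z_v]$, where $e^*_v$ is the error of $\eta_v^*$ for the signal $S_v+S_v'$. Since $\E[S_v|S_v+S_v']$ is linear, $\E[S_ve_v]=0$. With $b_v=\E[e_v|S_v]$, Jensen's inequality gives
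\[
\E e_v^2+(\kappa-1)\E b_v^2\le s_\kappa(Z_v,P_v).
\]
The errors are conditionally independent given $S$. Therefore
\[
\E\big[(w^Te)^2\big]=\sum_vw_v^2(\E e_v^2-\E b_v^2)+\E\big[(w^Tb)^2\big]\le\sum_vw_v^2\big(\E e_v^2+(\kappa-1)\E b_v^2\big).
\]
The estimation condition holds, and Theorem \ref{thm:suff} applies.

(b) Sufficiency follows from the proof of (a). For necessity, Theorem \ref{thm:nec} with $S_1=\dots=S_\kappa\sim\N(0,P)$ gives functions $\eta_v$ with $\E[(\sum_ve_v)^2]\le\kappa s$. Let $\bar e$ be the error of the function $\frac1\kappa\sum_v\eta_v$ applied to $S_1+Z_1$. Then $\E[S_1\bar e]=0$. By conditional independence and the convexity of variance,
\begin{align*}
\kappa s&\ge\sum_v\E\Var(e_v|S_1)+\kappa^2\,\E\big[\E[\bar e|S_1]^2\big]\\
&\ge\kappa\,\E\Var(\bar e|S_1)+\kappa^2\,\E\big[\E[\bar e|S_1]^2\big]\ge\kappa\,s_\kappa(Z_1,P).\qedhere
\end{align*}
\end{proof}

\begin{example}
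Suppose that $Z$ has a continuous symmetric density $f$ with its maximum at $0$. The hard limiter $\eta(y)=c\operatorname{sign}(y)$, with $c=1/(2\E f(S))$, is feasible in (\ref{eq:sk}) and satisfies $|\E[\eta(Y)|S]|\le2cf(0)|S|$. Hence
\[
s_\kappa(Z,P)\le c^2\big(1+4(\kappa-1)f(0)^2P\big)-\kappa P\ \longrightarrow\ \frac1{4f(0)^2}\qquad(P\to0).
\]
For Laplace noise the limit is $\sigma^2/2$, which is $3$ dB better than the guarantee of \cite{SA}. For standard Cauchy noise, to which \cite{SA} does not apply, it is $\pi^2/4$. The dependence on $\kappa$ is real. For Laplace noise, $f_Y'/f_Y$ is bounded, so the minimizer for $\kappa=1$ cannot have $\E[e|S]=0$. It follows that $s_2>s_1$ for every $P$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
Choose $\bP$ as in Example \ref{ex:power}. By Theorem \ref{thm:var}(c) and the proof of (a), there is $\alpha>0$ such that the estimation condition holds with $K=\diag(\sigma_v^2)/(1+\alpha)$. Thus $C(Z)$ contains the region of the Gaussian network with variances $\sigma_v^2$ and transmit power $1+\alpha$.

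Let $R\in\CG(\diag(\sigma_v^2))$. Achieve $R$ at unit power during a fraction $1-\theta$ of the time, and use power $\alpha/\theta$ during the rest. Every message of positive rate has paths of nonzero gains to its destinations. Time-division decode-and-forward along these paths supports rates that tend to infinity as $\theta\to0$. The region $\CG(\diag(\sigma_v^2))$ is bounded, so for a small $\theta$ that does not depend on $R$, the second phase supports $2R$. The total rate is $(1+\theta)R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nopower}]
For sufficiency, take $\eta_v(y)=y-\E Z_v$ in Theorem \ref{thm:suff}. For necessity, apply Theorem \ref{thm:nec} with $S=\sqrt PG$. The variable $w^Te$ is $w^TZ$ plus a function of $S+Z$, so (\ref{eq:limit}) gives $\Var(w^TZ)\le w^TKw$.
\end{proof}

\section{Extension to Links of Infinite Capacity}\label{sec:inf}

We now prove Theorem \ref{thm:inf}. For necessity, apply Theorem \ref{thm:nec} to the remaining coordinates and leave the deleted nodes isolated. Its hypothesis holds because mutual information adds over independent coordinates.

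For sufficiency, let $v$ be a deleted node. Every link into $v$ with nonzero gain has infinite capacity when used alone. This is immediate at unit received power, and it follows at lower powers by time sharing. We modify the scheme of Section \ref{ss:stag} by appending a short phase to each block. In this phase, one link at a time, each in-neighbor $u$ of each deleted node sends that node a quantized version of $x_u$.

The entries of $x_u$ are bounded by $\sqrt k$. If the quantization step tends to zero slowly enough as $b\to\infty$, the phase takes $o(b)$ channel uses, meets the power constraint, and has vanishing maximal error probability. Node $v$ then holds a vector $\hat s_v\approx s_v$, and it sets $\hat y_v=\hat s_v+g_v$. This is the conclusion of Lemma \ref{lem:rot} for a coordinate with $Z_v=0$ and $e_v=0$. Since $K$ is diagonal, extending the errors of the remaining coordinates by zeros preserves $\E[ee^T]\preceq K$. The rest of the proof of Theorem \ref{thm:suff} is unchanged, and the added phases do not affect the limiting rates. \qed

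\section{Concluding Remarks}\label{sec:conc}

We have characterized the Gaussian noises that a given memoryless noise outperforms in all wireless networks with prescribed received powers, without computing any capacity region. Theorem \ref{thm:nec} shows that a shared rotation followed by one scalar function at each receiver gives the best guarantee that any method can give over this class. A particular network may of course gain more.

Two cases are not settled here. For noise with memory, Theorem \ref{thm:suff} gives a sufficient condition in terms of the distribution of one sample, and estimators that use several samples may do better. For noises that are dependent across nodes and have $I(G;G+Z)=\infty$, we have also proved only sufficiency.

\appendix

\begin{proof}[Proof of Lemma \ref{lem:ag}]
Let $U=A+\ep G$, with $G$ independent of $(A,V)$. The expected divergence from $\gamma_n$ of the conditional law of $U$ given $V$ is
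\[
D(U\|\gamma_n)+I(U;V)\le n\iota+o(n).
\]
Talagrand's inequality \cite{Tal} states that any law $\mu$ on $\R^n$ can be coupled with $\gamma_n$ at mean squared distance at most $2D(\mu\|\gamma_n)$. Applying it conditionally on $V$, and using $\|U-A\|_n=\ep$, proves (a). A constant $V$ gives $\|A\|_n\to1$.

Since $\|U\|_n\to1$ and $D(U\|\gamma_n)=o(n)$, we have $h(U)=\frac n2\log(2\pi e)+o(n)$. The Gaussian bound on entropy gives
\[
h(U)-n\iota\le h(U|V)\le\frac n2\log\Big(2\pi e\big(\|A\|_n^2-\|\E[A|V]\|_n^2+\ep^2\big)\Big),
\]
and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
Write $G=\sqrt{1-\delta^2}\,G_1+\delta G_2$, with $G_1$, $G_2$ and $Z$ independent. The chain rule gives
\[
I(G;G+Z)=I(G_1,G_2;G+Z)=I(G_1;G+Z)+\beta(\delta).
\]
As $\delta\to0$, the pair $(G_1,G+Z)$ converges in distribution to $(G,G+Z)$. Mutual information is lower semicontinuous, so $\liminf I(G_1;G+Z)\ge I(G;G+Z)$. Since the latter is finite, $\beta(\delta)\to0$.
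\end{proof}

\end{document}
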